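\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\cdh}{\mathrm{cdh}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title{A Short Proof that $K_2$-regular Affine Toric Varieties are Smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haesemeyer and Henderson-Walshe \cite{HHW} proved that a singular affine toric variety in characteristic zero is never $K_2$-regular. We give a short proof, which uses only $2$-forms and shows that the single group $NK_2$ always detects the singularity.
\end{abstract}

\maketitle

\section{Introduction}

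The failure of homotopy invariance in algebraic $K$-theory is measured by Bass' groups $NK_q(X)=\coker\bigl(K_q(X)\to K_q(X\times\mathbb{A}^1)\bigr)$. Following \cite{HHW}, we call $X$ \emph{$K_n$-regular} if $NK_q(X)=0$ for all $q\le n$. For affine schemes over $\QQ$ this agrees with the definition that uses all the spaces $\mathbb{A}^r$, by \cite[Theorem 0.1]{CHWW-NK}. Regular schemes are $K_n$-regular for every $n$, by Quillen's homotopy invariance theorem.

Vorst \cite{Vorst} conjectured a converse: a $K_{d+1}$-regular affine variety of dimension $d$ is regular. In characteristic zero this is a theorem of Corti\~nas, Haesemeyer and Weibel \cite{CHW}. For several classes of affine varieties, a bound independent of $d$ is now known. Shen \cite{Shen} showed that $K_2$-regularity is enough for local complete intersections in characteristic zero, and Satriano and Shen \cite{SS} showed that $K_1$-regularity is enough for complex varieties with finite quotient singularities. The toric case was settled by Haesemeyer and Henderson-Walshe \cite[Theorems 1.1 and 1.2]{HHW}; the failure of $K_1$-regularity for non-free simplicial monoid algebras goes back to Gubeladze \cite{Gubeladze}. The purpose of this note is to reprove the two theorems of \cite{HHW}, in the following form.

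\begin{theorem}\label{thm:K1}
Let $X=U(\sigma,N)$ be the affine toric variety of a simplicial cone $\sigma$, over a field of characteristic zero. Then
\[
X \text{ is smooth}\iff X\text{ is $K_1$-regular}\iff NK_1(X)=0.
\]
\end{theorem}

\begin{theorem}\label{thm:K2}
Let $X=U(\sigma,N)$ be the affine toric variety of an arbitrary cone $\sigma$, over a field of characteristic zero. Then
\[
X \text{ is smooth}\iff X\text{ is $K_2$-regular}\iff NK_2(X)=0.
\]
In particular, $X$ can be $K_2$-regular only if $\sigma$ is simplicial.
\end{theorem}

As in \cite{HHW}, we pass from $K$-theory to differential forms by means of two theorems of Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHWW-toric,CHWW-NK}. These reduce the problem to a study of the map $\beta^q$ from K\"ahler $q$-forms to the $q$-forms of Danilov \cite{Danilov}. The brief argument for Theorem \ref{thm:K1} is also that of \cite{HHW}, and is included for completeness.

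The simplification is in the proof of Theorem \ref{thm:K2}. For a non-simplicial cone, \cite{HHW} shows that one of $\ker\beta^1$, $\coker\beta^1$ and $\coker\beta^2$ is non-zero. In dimension three this is done by analysing relations in the Hilbert basis, using Altmann's description \cite{Altmann} of the torsion of $\Omega^1$. Higher dimensions are then reached through open subsets and orbit closures, using the classification of polytopes that are both simple and simplicial. We show instead that $\coker\beta^2$ is non-zero for every singular $X$. The idea is to examine $\beta^2$ in one degree, namely at a minimal interior lattice point of height one above a facet. The argument is the same in all dimensions, makes no distinction between simplicial and non-simplicial cones, and needs none of the tools just listed.

Section \ref{sec:prelim} fixes notation and states the two theorems that we quote. In section \ref{sec:reduction} we turn the vanishing of $NK_q$ into a condition on lattice points. Theorem \ref{thm:K1} is proved in section \ref{sec:K1} and Theorem \ref{thm:K2} in section \ref{sec:K2}; the new argument is Lemma \ref{lem:P2}.

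In what follows, $k$ is a field of characteristic zero, toric varieties are normal, and cones are strongly convex, rational and polyhedral. Differentials are taken relative to $\QQ$.

\section{Preliminaries and Notation}\label{sec:prelim}

Let $M$ be a lattice, let $C\subset M\otimes\RR$ be a cone, and put $S=C\cap M$. The group generated by $S$ is $M\cap\RR C$. We call $S$ \emph{free} if it is generated as a monoid by linearly independent elements. These elements, the \emph{basis} of $S$, then form a $\ZZ$-basis of $M\cap \RR C$.

For $a,b\in S$, write $a\le b$ if $b-a\in S$. Some integral linear form is positive on $S\setminus\{0\}$, so every non-empty subset of $S$ has a minimal element. The minimal elements of $S\setminus\{0\}$ are called \emph{irreducible}. They generate $S$, and when $S$ is free they are its basis. Since a face $\theta$ of $C$ is cut out by a linear form that is non-negative on $C$, we have
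\begin{equation}\label{eq:face}
a\le b\ \text{ and }\ b\in\theta\quad\Longrightarrow\quad a\in\theta\ \text{ and }\ b-a\in\theta .
\end{equation}
For $m\in S$, let $\Gamma(m)$ be the smallest face of $C$ containing $m$, and let $V_m\subset M\otimes\QQ$ be the span of $\Gamma(m)\cap M$. The monomials of the monoid algebra $\QQ[S]$ are written $\chi^m$.

We quote the following two results.

\begin{theorem}[{\cite[(0.3) and Theorem 0.4]{CHWW-NK}}]\label{thm:NK}
For a commutative $\QQ$-algebra $R$ and $q\ge0$, the group $NK_q(R)$ has a direct summand isomorphic to
\[
\coker\bigl(\Omega^q_R\to H^0_{\cdh}(R,\Omega^q)\bigr)\otimes_{\QQ}t\QQ[t].
\]
\end{theorem}

\begin{theorem}[{\cite[(3.3), (3.4) and Theorem 4.1]{CHWW-toric}}]\label{thm:Danilov}
For $R=\QQ[S]$, the group $H^0_{\cdh}(R,\Omega^q)$ is isomorphic to Danilov's module $\bigoplus_{m\in S}\chi^m\otimes\bigwedge^qV_m$. Under this isomorphism, the canonical map from $\Omega^q_R$ becomes
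\[
\beta^q\colon\ \chi^{a_0}\,d\chi^{a_1}\wedge\dots\wedge d\chi^{a_q}\ \longmapsto\ \chi^{a_0+\dots+a_q}\otimes(a_1\wedge\dots\wedge a_q).
\]
\end{theorem}

The formula for $\beta^q$ can be read off on the open torus, where $1\otimes a$ stands for $d\chi^a/\chi^a$. Indeed, the isomorphism is natural for toric morphisms, and Danilov's module injects into that of the torus.

\section{Reduction Lemmas}\label{sec:reduction}

Written out degree by degree, the surjectivity of $\beta^q$ is the following condition.

\begin{definition}
The monoid $S=C\cap M$ has \emph{property $(P_q)$} if, for every $m\in S$, the space $\bigwedge^qV_m$ is spanned by the products $a_1\wedge\dots\wedge a_q$ with $a_i\in S$ and $a_1+\dots+a_q\le m$.
\end{definition}

\begin{lemma}\label{lem:faces}
If $S$ has property $(P_q)$, then so does $\theta\cap M$ for every face $\theta$ of $C$.
\end{lemma}

\begin{proof}
Let $m\in\theta\cap M$. The face $\Gamma(m)$ is the same in $\theta$ as in $C$, and by \eqref{eq:face} every decomposition of $m$ in $S$ takes place in $\theta\cap M$.
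\end{proof}

Now let $X=U(\sigma,N)$ be the affine toric variety over $k$ defined by a cone $\sigma\subset N\otimes\RR$. Take $M$ to be the dual of the lattice $N\cap\RR\sigma$, and $C\subset M\otimes\RR$ to be the cone dual to $\sigma$. We call $S=C\cap M$ the \emph{monoid of $X$}. The cone $C$ is strongly convex, and it is simplicial exactly when $\sigma$ is. Splitting off the torus factor of $X$ gives
\begin{equation}\label{eq:split}
X\cong\Spec\bigl(\Lambda\otimes_{\QQ}\QQ[S]\bigr),
\end{equation}
where $\Lambda$ is a Laurent polynomial ring over $k$. In particular, $X$ is smooth if $S$ is free. A standard transfer argument allows us to discard $\Lambda$.

\begin{lemma}\label{lem:NK}
If $NK_q(X)=0$, then the monoid of $X$ has property $(P_q)$.
\end{lemma}

\begin{proof}
Put $R=\QQ[S]$, and regard $NK_q(R)$ as the kernel of the map $K_q(R[t])\to K_q(R)$ given by $t\mapsto0$. Let $x\in NK_q(R)$. By \eqref{eq:split}, $x$ vanishes in $K_q(\Lambda\otimes R[t])$. As $K$-theory commutes with filtered colimits, $x$ vanishes in $K_q(A\otimes R[t])$ for some finitely generated $\QQ$-subalgebra $A\subset\Lambda$. It therefore vanishes in $K_q(E\otimes R[t])$, where $E$ is the quotient of $A$ by a maximal ideal. The field $E$ is finite over $\QQ$ by the Nullstellensatz, and applying the transfer gives $[E:\QQ]\,x=0$.

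Thus $NK_q(R)$ is a torsion group. The summand in Theorem \ref{thm:NK} is a $\QQ$-vector space, so it is zero. By Theorem \ref{thm:Danilov}, $\beta^q$ is surjective.
\end{proof}

\section{$K_1$-regularity and simplicial cones}\label{sec:K1}

\begin{lemma}\label{lem:P1}
If $C$ is simplicial and $S=C\cap M$ has property $(P_1)$, then $S$ is free.
\end{lemma}

\begin{proof}
Let $h\in S$ be irreducible. The only elements $a\le h$ are $0$ and $h$, so $(P_1)$ gives $V_h=\QQ h$. Hence $\Gamma(h)$ is a ray, and $h$ is its primitive generator. So $S$ is generated by the primitive generators of the rays of $C$, and these are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K1}]
Smoothness implies $K_1$-regularity, which implies $NK_1(X)=0$. If $NK_1(X)=0$, then the monoid of $X$ is free by Lemmas \ref{lem:NK} and \ref{lem:P1}, so $X$ is smooth.
\end{proof}

\section{$K_2$-regularity and arbitrary cones}\label{sec:K2}

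\begin{lemma}\label{lem:P2}
If $S=C\cap M$ has property $(P_2)$, then $S$ is free.
\end{lemma}

\begin{proof}
We use induction on $\dim C$, the case $\dim C\le1$ being clear. Let $\dim C=n+1\ge2$. Replacing $M$ by $M\cap\RR C$, we may assume that $C$ is full-dimensional. By Lemma \ref{lem:faces} and induction, the lattice points of each proper face of $C$ form a free monoid.

\textbf{Step 1: the choice of a degree $m$.}
Fix a facet $\theta$ of $C$, and let $e_1,\dots,e_n$ be the basis of $\theta\cap M$. By \eqref{eq:face}, the $e_i$ are irreducible in $S$. Let $v\colon M\to\ZZ$ be the surjective linear form that vanishes on $\theta$ and is non-negative on $C$, and pick $u\in M$ with $v(u)=1$. The point $e_1+\dots+e_n$ lies on no facet other than $\theta$, so $u+r(e_1+\dots+e_n)$ is in the interior of $C$ for large integers $r$. We may therefore choose $m$ minimal among the interior lattice points of $C$ at which $v$ equals $1$. Then $m,e_1,\dots,e_n$ is a basis of $M$, and by minimality
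\begin{equation}\label{eq:minimal}
m-e_i\ \text{ is not in the interior of $C$, for } 1\le i\le n.
\end{equation}

\textbf{Step 2: we have $e_i\le m$ for all $i$, and $e_i+e_j\le m$ for all $i\ne j$.}
Since $m$ is interior, $\bigwedge^2V_m$ has a basis consisting of the vectors $m\wedge e_i$ and the vectors $e_i\wedge e_j$ with $i<j$. Call $m\wedge e_i$ \emph{good} if $e_i\le m$, and call $e_i\wedge e_j$ \emph{good} if $e_i+e_j\le m$. We must show that every basis vector is good. By $(P_2)$, it is enough to show that $a\wedge b$ is a linear combination of good vectors whenever $m=a+b+c$ with $a,b,c\in S$.

Since $v(m)=1$, two of $a,b,c$ lie in $\theta$. Exchanging $a$ and $b$ if necessary, we may assume that $b\in\theta$. There are two cases.
\begin{itemize}
\item Suppose that $a\in\theta$. Expanding $a$ and $b$ in the basis of $\theta\cap M$ expresses $a\wedge b$ as a combination of vectors $e_i\wedge e_j$ with $i\neq j$, $e_i\le a$ and $e_j\le b$. These are good, because $e_i+e_j\le a+b\le m$.
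\item Suppose that $c\in\theta$. Write $a\wedge b=m\wedge b-c\wedge b$. The first case applies to $c\wedge b$, and $m\wedge b$ is a combination of vectors $m\wedge e_i$ with $e_i\le b\le m$, which are good.
\end{itemize}

\textbf{Step 3: the element $e_0=m-e_1-\dots-e_n$ lies in $S$.}
By Step 2 and \eqref{eq:minimal}, $m-e_1$ lies in a proper face $\eta$ of $C$. For $2\le j\le n$, Step 2 gives $e_j\le m-e_1$, so $e_j$ and $m-e_1-e_j$ lie in $\eta$ by \eqref{eq:face}. Being irreducible, $e_2,\dots,e_n$ are thus distinct members of the basis of the free monoid $\eta\cap M$, and each occurs with positive coefficient in the expansion of $m-e_1$. Hence $e_0\in\eta\cap M\subset S$.

\textbf{Step 4: the elements $e_0,\dots,e_n$ generate $S$.}
They form a basis of $M$, by Step 1. For each $0\le i\le n$, the point $m-e_i=\sum_{j\ne i}e_j$ lies on the boundary of $C$: it is in $\theta$ if $i=0$, and otherwise \eqref{eq:minimal} applies. So it is killed by a non-zero linear form that is non-negative on $C$. Since all the $e_j$ lie in $C$, this form kills every $e_j$ with $j\ne i$, and is a positive multiple of the $i$-th coordinate. Thus every element of $S$ has non-negative coordinates in the basis $e_0,\dots,e_n$, and $S$ is free.
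\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K2}]
Smoothness implies $K_2$-regularity, which implies $NK_2(X)=0$. If $NK_2(X)=0$, then the monoid of $X$ is free by Lemmas \ref{lem:NK} and \ref{lem:P2}, so $X$ is smooth and $\sigma$ is simplicial.
\end{proof}

\begin{remark}
The quadric cone $x_1x_2=x_3x_4$ illustrates the argument. Its monoid has generators $h_1,\dots,h_4$, and its minimal interior point is $m=h_1+h_2=h_3+h_4$. In degree $m$, the image of $\beta^2$ is spanned by $h_1\wedge h_2$ and $h_3\wedge h_4$. It misses the vector $h_1\wedge h_3$, which comes from a facet, so $NK_2\neq0$. Krishna and Sarwar \cite{KS} proved that this variety is $K_1$-regular in characteristic zero. Hence $K_2$ cannot be replaced by $K_1$ in Theorem \ref{thm:K2}.
\end{remark}

\end{document}
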